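\documentclass[journal]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage{algpseudocode}
\allowdisplaybreaks[4]
\newtheorem{defi}{Definition}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{assum}{Assumption}
\newenvironment{proof}{\begin{IEEEproof}}{\end{IEEEproof}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\CVaR}{\operatorname{CVaR}}

\begin{document}
\title{Global Convergence of Policy Gradient Primal-dual Methods for Linear Control with General Convex Risk Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
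\maketitle

\begin{abstract}
Global guarantees for policy optimization in risk-constrained linear control have mostly been confined to risks that reduce to quadratic costs. This paper treats general convex risks of the stationary state and input of a linear Gaussian system, such as the expectation or the conditional value-at-risk of any convex function of polynomial growth. These risks need not be convex in the feedback gain or in the covariance. We show that the Lagrangian is nevertheless gradient dominated over static affine policies, with a coefficient independent of the risks and the multipliers, and that strong duality holds. Under Slater's condition, a single-loop policy gradient primal-dual method converges linearly from any stabilizing policy, and a sample-based version reaches accuracy $\epsilon$ with $\widetilde{\mathcal O}(\epsilon^{-2})$ transitions. The limit is optimal among all history-dependent affine policies. For constraints on norms of the state and input, it also matches the quadratic cost of the best nonlinear policy once the allowed amplitudes are relaxed by a factor logarithmic in the dimension. We prove that this factor cannot be improved.
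\end{abstract}

\begin{IEEEkeywords}
Risk-constrained control, policy optimization, conditional value-at-risk, gradient dominance, affine policies.
\end{IEEEkeywords}

\section{Introduction}

Policy optimization (PO) tunes a controller by descending the gradient of its closed-loop cost. One attraction is that the procedure stays the same when the cost changes. Its theory is less flexible. For the linear quadratic regulator (LQR), the cost is gradient dominated in the feedback gain, so policy gradient converges globally \cite{fazel}. Extensions to other criteria have largely proceeded one problem at a time \cite{survey}.

This limitation matters in risk-aware control, where one wants to restrict the tails of the state and input. The risk-constrained LQR of \cite{tsiamis} bounds a one-step predictive variance, which reduces to a quadratic stage cost. For this constraint, Zhao, You and Ba\c{s}ar \cite{zyb} proved strong duality and the global convergence of a policy gradient primal-dual method. Several quadratic constraints are treated in \cite{zy}, and an ergodic risk whose Lagrangian is again an LQR cost in \cite{talebi}. A probabilistic constraint on one linear function of a Gaussian state is studied in \cite{naha}. These results do not cover, for example, the conditional value-at-risk (CVaR) of the stage cost or of the largest violation of several linear limits.

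We therefore ask whether PO over static gains remains globally convergent under \emph{general} convex risk constraints, and how much is lost by using such simple policies. There are three obstacles. (a) The value function is not quadratic, so affine policies are not closed under policy improvement, as required by the argument of \cite{bhandari}. (b) The usual covariance lifting \cite{sun,ecl} does not convexify the problem. Indeed, the mean absolute value of a centered Gaussian variable is strictly concave in its variance. (c) The optimal policy is in general nonlinear.

For Gaussian noise, we answer both questions.
\begin{itemize}
\item A smooth convex risk functional has no spurious critical point over static affine policies. The Lagrangian is gradient dominated and there is no duality gap (Theorems \ref{th:pl} and \ref{th:dual}). This is new even without constraints.
\item A single-loop primal-dual method converges linearly in the last iterate and has a sample-based implementation (Theorems \ref{th:conv} and \ref{th:sample}). The constraint gradients need not be independent.
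\item Its limit is optimal among all history-dependent affine policies. For norm constraints in dimension $d$, the worst-case advantage of nonlinear policies is exactly of order $\log d$ (Theorems \ref{th:all} and \ref{th:lower}).
\end{itemize}
The main observation is that the first variation of the risk is affine in the current state and input. Hence the adjoint variable is affine in the state, and the gradient over static gains determines the first variation in \emph{every} causal affine direction. In those directions the problem is convex.

Several ingredients come from earlier work. Convexity in the response to the noise underlies disturbance-feedback design \cite{skaf,cassel}, which uses policies with memory and reconstructs the noise from a model. The affine form of Gaussian first variations goes back to \cite{price}. Constrained problems with a convex reparameterization are treated in \cite{hidden}; here the responses of static gains do not form a convex set. Our merit function is of the type used in \cite{yang}, and the use of Hoffman's bound in dual ascent follows \cite{luo}. Extracting a static gain from a covariance matrix is standard \cite{cohen}. The logarithmic upper bound applies Pisier's inequality \cite{pisier}, and the lower bound adapts Bourgain's example for that inequality \cite{bourgain,iyer}.

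Section \ref{sec:prob} states the problem, and Section \ref{sec:pd} studies its Lagrangian. Sections \ref{sec:mb} and \ref{sec:sb} give the model-based and sample-based results. Section \ref{sec:all} compares static policies with general ones, and Section \ref{sec:end} concludes. The longer proofs are in five appendices.

\section{Problem Formulation}\label{sec:prob}

We study the system
\begin{equation}\label{eq:sys}
x_{t+1}=Ax_t+Bu_t+w_t,\qquad u_t=\pi_t(h_t)+v_t,
\end{equation}
where $x_t\in\RR^n$, $u_t\in\RR^m$, $x_0$ is deterministic and $h_t=(x_0,u_0,\dots,x_t)$. The vectors $w_t\sim\mathcal N(\bar w,W)$ and $v_t\sim\mathcal N(0,V)$ are all independent. The term $v_t$ is the exploration noise of a Gaussian policy and may be arbitrarily small. Let $z_t=(x_t,u_t)\in\RR^d$, where $d=n+m$. We write $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$ for the Euclidean, spectral and Frobenius norms, $\|Y\|_2=(\E|Y|^2)^{1/2}$, and $\underline\sigma(\cdot)$ for the smallest eigenvalue.

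\begin{assum}\label{as:sys}
The pair $(A,B)$ is stabilizable, $W\succ0$ and $V\succeq0$. The weights $Q$ and $R$ in \eqref{eq:prob} are positive definite.
\end{assum}

A static policy $X=[K,l]$ is $\pi_t=-Kx_t+l=X\xi_t$, where $\xi_t=(-x_t,1)$. Let $A_K=A-BK$, and let $\cS$ be the open set of $X$ for which $A_K$ is Schur stable. For $X\in\cS$, the stationary pair $z_X$ is Gaussian. Its mean $\bar z_X=(\bar x,-K\bar x+l)$ and covariance $Z_K$ satisfy
\begin{align*}
\bar x&=A_K\bar x+Bl+\bar w,\\
\Sigma_K&=A_K\Sigma_KA_K^\top+W+BVB^\top,\\
Z_K&=\begin{bmatrix}I\\-K\end{bmatrix}\Sigma_K\begin{bmatrix}I\\-K\end{bmatrix}^\top+\diag(0,V).
\end{align*}
They are smooth in $X$. So is the stationary moment matrix $\Phi_X=\E[\xi_t\xi_t^\top]$, which is positive definite because $\Sigma_K\succ0$.

\begin{defi}
A \emph{risk functional} $\cR$ assigns a real number to each, possibly degenerate, Gaussian vector in $\RR^d$, depends only on its law, and satisfies
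\[
\cR((1-\lambda)z+\lambda z')\le(1-\lambda)\cR(z)+\lambda\cR(z')
\]
for jointly Gaussian $z,z'$ and $\lambda\in[0,1]$. Its value on $\mathcal N(\bar z,Z)$ is denoted by $r(\bar z,Z)$. It is \emph{regular} if some function with locally Lipschitz gradient, defined on an open set of pairs $(\bar z,Z)$ containing $(\bar z_X,Z_K)$ for all $X\in\cS$, agrees with $r$ wherever $Z\succeq0$.
\end{defi}

\begin{lemma}\label{le:basic}
For any risk functional, $r$ is continuous, is nondecreasing in $Z$, and satisfies $r(\bar z,Z)\ge-C(1+|\bar z|)$ for some $C$.
\end{lemma}
\begin{proof}
The map $(\bar z,S)\mapsto r(\bar z,SS^\top)$ is finite and convex on $\RR^d\times\RR^{d\times d}$, hence continuous; take $S=Z^{1/2}$. If $y$ is centered Gaussian and independent of $z$, then $z+y$ and $z-y$ have the same law, so $\cR(z)\le\cR(z+y)$. Finally, $r(\bar z,Z)\ge r(\bar z,0)$, and a finite convex function has an affine minorant.
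\end{proof}

For $\alpha\in(0,1]$, let $\CVaR_\alpha(Y)=\inf_s\{s+\alpha^{-1}\E(Y-s)_+\}$. This is convex and monotone in $Y$, is at least $\E Y$, and equals $\E Y$ for $\alpha=1$ \cite{ru}. The next lemma allows nonsmooth $\varphi$.

\begin{lemma}\label{le:reg}
Let $\varphi:\RR^d\to\RR$ be convex with at most polynomial growth. Then $\E\varphi(z)$ and $\CVaR_\alpha(\varphi(z))$ are risk functionals, and they are regular if $V\succ0$. If $\varphi$ is quadratic, $\E\varphi(z)$ is regular for every $V\succeq0$.
\end{lemma}

Given regular risk functionals $\cR_0,\dots,\cR_p$ and limits $b_i$, our problem is
\begin{equation}\label{eq:prob}
\begin{aligned}
&\underset{X\in\cS}{\text{minimize}}&&J(X):=\E[z_X^\top\diag(Q,R)z_X]+\cR_0(z_X)\\
&\text{subject to}&&c_i(X):=\cR_i(z_X)-b_i\le0,\quad 1\le i\le p.
\end{aligned}
\end{equation}
Both $\cR_0=0$ and $p=0$ are allowed. Removing $v_t$ after training leaves $\bar z_X$ unchanged and decreases $Z_K$. By Lemma \ref{le:basic}, it increases neither the cost nor any risk.

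The functions in \eqref{eq:prob} depend on $w_t$ only through $\bar w$ and $W$. Theorems \ref{th:pl}--\ref{th:conv} therefore also apply to non-Gaussian noise when the risks are determined by two moments. This includes the problem of \cite{zyb} with $Q\succ0$, whose constraint is the mean of a convex quadratic function.

\section{Primal-dual Methods for General Convex Risks}\label{sec:pd}

\subsection{Overview of the Method}

Let $c=(c_1,\dots,c_p)$. For $\mu\in\RR_+^p$, the Lagrangian and the dual function are
\[
\cL(X,\mu)=J(X)+\mu^\top c(X),\qquad D(\mu)=\inf_{X\in\cS}\cL(X,\mu).
\]
We take one gradient step in each variable per iteration:
\begin{equation}\label{eq:iter}
X^{k+1}=X^k-\eta\,\widehat\nabla^k,\qquad \mu^{k+1}=[\mu^k+\zeta\,\widehat c^{\,k}]_+,
\end{equation}
where $\widehat\nabla^k$ and $\widehat c^{\,k}$ are exact or approximate values of $\nabla_X\cL(X^k,\mu^k)$ and $c(X^k)$.

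By regularity, $J$ and $c$ have locally Lipschitz gradients. Thus they and their gradients are Lipschitz on compact subsets of $\cS$. The remaining properties needed for \eqref{eq:iter} are established below, and the lemmas are proved in Appendix \ref{ap:lag}.

\subsection{Coercivity and Gradient Dominance of the Lagrangian}

\begin{lemma}[{\bf Coercivity}]\label{le:coer}
For any compact $M\subset\RR^p_+$ and any $a\in\RR$, the set $\{(X,\mu)\in\cS\times M:\cL(X,\mu)\le a\}$ is compact.
\end{lemma}

The next lemma replaces the cost difference formula of the LQR. It compares two policies on the same noise realization.

\begin{lemma}[{\bf Policy comparison}]\label{le:comp}
Let $\cR$ be a regular risk functional such that $\cR(z)-\sigma\E|z|^2$ is convex for some $\sigma\ge0$, and let $F(X)=\cR(z_X)$. For $X,X'\in\cS$, let $z_t,z_t'$ be the stationary processes driven by the same noise. Put $\Delta_t=z_t'-z_t$ and $e_t=(X'-X)\xi_t'$. Then $|e_t|^2\le(1+\|K\|^2)|\Delta_t|^2$ and
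\begin{equation}\label{eq:comp}
F(X')-F(X)\ge\E\big[e_t^\top\nabla F(X)\Phi_X^{-1}\xi_t\big]+\sigma\E|\Delta_t|^2 .
\end{equation}
\end{lemma}

\begin{theo}[{\bf Gradient dominance}]\label{th:pl}
(i) For any regular risk functional, every critical point of $X\mapsto\cR(z_X)$ is a global minimizer over $\cS$.

(ii) Let $\sigma=\underline\sigma(\diag(Q,R))$. For every $\mu\ge0$, $\cL(\cdot,\mu)$ has exactly one critical point $X^*(\mu)=[K_\mu,l_\mu]$. For all $X\in\cS$,
\begin{align}
\cL(X,\mu)-D(\mu)&\le\frac{1+\|K\|^2}{4\sigma}\tr\{\nabla_X\cL\,\Phi_X^{-1}\nabla_X\cL^\top\},\label{eq:pl}\\
\cL(X,\mu)-D(\mu)&\ge\frac{\sigma\,\underline\sigma(\Phi_X)}{1+\|K_\mu\|^2}\|X-X^*(\mu)\|_F^2.\label{eq:qg}
\end{align}
\end{theo}
\begin{proof}
Part (i) is \eqref{eq:comp} with $\sigma=0$. For (ii), Lemma \ref{le:comp} applies to $F=\cL(\cdot,\mu)$ with the stated $\sigma$. Let
\[
a^2=\E|\nabla F\,\Phi_X^{-1}\xi_t|^2=\tr\{\nabla F\,\Phi_X^{-1}\nabla F^\top\}.
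\]
The Cauchy--Schwarz inequality gives
\begin{align*}
F(X)-F(X')&\le a\sqrt{1+\|K\|^2}\,\|\Delta_t\|_2-\sigma\|\Delta_t\|_2^2\\
&\le a^2(1+\|K\|^2)/(4\sigma)
\end{align*}
for every $X'$, which is \eqref{eq:pl}. A minimizer $X^*(\mu)$ exists by Lemma \ref{le:coer} and is a critical point. Apply Lemma \ref{le:comp} to the pair $(X^*(\mu),X)$. The first term on the right of \eqref{eq:comp} vanishes, and $\E|e_t|^2\ge\underline\sigma(\Phi_X)\|X-X^*(\mu)\|_F^2$. This proves \eqref{eq:qg}, and uniqueness follows.
\end{proof}

The coefficient in \eqref{eq:pl} involves neither the risk functionals nor $\mu$.

\subsection{Strong Duality}

Let $s(\mu)=c(X^*(\mu))$.

\begin{lemma}\label{le:smooth}
On each compact set of multipliers, $X^*(\mu)$ is Lipschitz and stays in a compact subset of $\cS$. Moreover,
\begin{equation}\label{eq:smooth}
0\le D(\mu)+s(\mu)^\top(\mu'-\mu)-D(\mu')\le C|\mu'-\mu|^2
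\end{equation}
on that set for some $C$. The left inequality holds for all $\mu,\mu'\ge0$.
\end{lemma}

\begin{assum}[{\bf Slater's condition}]\label{as:slater}
Some $\widetilde X\in\cS$ satisfies $c_i(\widetilde X)<0$ for all $i$.
\end{assum}

\begin{theo}[{\bf Strong duality}]\label{th:dual}
Under Assumption \ref{as:slater}, problem \eqref{eq:prob} has a unique solution $X^*$, which is its only Karush--Kuhn--Tucker (KKT) point. Moreover, $J(X^*)=D^*:=\max_{\mu\ge0}D(\mu)$, and the maximizers form the nonempty polyhedron
\[
\cM=\{\mu\ge0:\nabla_X\cL(X^*,\mu)=0,\ \mu^\top c(X^*)=0\}.
\]
\end{theo}
\begin{proof}
Since $D(\mu)\le J(\widetilde X)+\mu^\top c(\widetilde X)$, the continuous function $D$ has compact superlevel sets and attains its maximum. At any maximizer $\mu^*$, \eqref{eq:smooth} forces $s(\mu^*)\le0$ and $\mu^{*\top}s(\mu^*)=0$. Thus $X^*(\mu^*)$ is feasible with cost $D^*$, and it is optimal by weak duality. Every optimal $X$ satisfies $\cL(X,\mu^*)\le D^*$ and hence equals $X^*(\mu^*)$. Conversely, if $(X,\mu)$ is a KKT pair, Theorem \ref{th:pl} gives $D(\mu)=\cL(X,\mu)=J(X)$, so both $X$ and $\mu$ are optimal.
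\end{proof}

The multiplier need not be unique, but the dual function decreases quadratically away from $\cM$.

\begin{lemma}\label{le:growth}
Under Assumption \ref{as:slater}, on each compact set of multipliers there is a constant $C$ such that
\[
\dist(\mu,\cM)^2+\|X^*(\mu)-X^*\|_F^2\le C(D^*-D(\mu)).
\]
\end{lemma}

\section{Policy Gradient Primal-dual Algorithm in the Model-based Setting}\label{sec:mb}

When the model is known, $c(X)$ and $\nabla_X\cL$ are obtained from the equations for $\bar z_X$ and $Z_K$ by the chain rule. Algorithm \ref{alg} has no inner loop and needs no projection onto $\cS$ or onto a bounded set of multipliers. We allow errors, for use in Section \ref{sec:sb}.

\begin{algorithm}[t]
\caption{The single-loop primal-dual algorithm}\label{alg}
\begin{algorithmic}[1]
\Require $X^0\in\cS$, $\mu^0\ge0$, and stepsizes $\eta,\zeta>0$.
\For{$k=0,1,\dots$}
\State Compute $\widehat\nabla^k$ and $\widehat c^{\,k}$ from the model or by \eqref{eq:est}.
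\State Update $(X^k,\mu^k)$ by \eqref{eq:iter}.
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theo}[{\bf Global linear convergence}]\label{th:conv}
Let Assumption \ref{as:slater} hold, and fix $X^0\in\cS$ and $\mu^0\ge0$. There are constants $\eta_0,\kappa,C>0$ and a compact set $\Omega\subset\cS\times\RR_+^p$, depending only on the problem and on $(X^0,\mu^0)$, with the following property. Suppose that $0<\eta\le\eta_0$, $0<\zeta\le\kappa\eta$, and
\[
\|\widehat\nabla^k-\nabla_X\cL(X^k,\mu^k)\|_F\le\varepsilon,\qquad|\widehat c^{\,k}-c(X^k)|\le\varepsilon
\]
at every step, where $\varepsilon^2\le\zeta/(C\eta)$. Then all iterates lie in $\Omega$ and
\[
\|X^k-X^*\|_F^2+\dist(\mu^k,\cM)^2\le C\Big[\Big(1+\frac\zeta C\Big)^{-k}+\frac\eta\zeta\varepsilon^2\Big].
\]
\end{theo}

The proof is in Appendix \ref{ap:conv}. In particular, every iterate is stabilizing. Since $J$ and $c$ are Lipschitz on $\Omega$, the optimality gap and the constraint violation of the last iterate converge linearly when $\varepsilon=0$.

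\section{Policy Gradient Primal-dual Algorithm in the Sample-based Setting}\label{sec:sb}

Now let $A,B,\bar w,W$ be unknown, and let $V\succ0$ be chosen by the designer. The functions $r_i$ are design specifications, so we assume that they and their gradients can be evaluated. Let $y(z)$ list the entries of $z$ and $zz^\top$, and let $M(X)=\E y(z_X)$. Then $\cL(X,\mu)=\ell(M(X),\mu)$ and $c(X)=\tilde c(M(X))$ for known functions $\ell$ and $\tilde c$.

At the current policy, run $N$ independent trajectories from $x_0=0$ up to time $T$. For each one, record $y(z_T)$ and the likelihood-ratio score $S_T=\sum_{t=0}^TV^{-1}v_t\xi_t^\top$ \cite{williams}. With $\widehat\E$ denoting the sample mean, set $\widehat M=\widehat\E y(z_T)$ and
\begin{equation}\label{eq:est}
\widehat c=\tilde c(\widehat M),\qquad
\widehat\nabla=\sum_j\frac{\partial\ell}{\partial M_j}(\widehat M,\mu)\,\widehat\E[y_j(z_T)S_T].
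\end{equation}
The algorithm stops if these quantities are undefined.

\begin{theo}\label{th:sample}
Let Assumption \ref{as:slater} hold, and fix an initial pair and stepsizes as in Theorem \ref{th:conv}. For $\epsilon,\delta\in(0,1/4)$, there are
\[
k,T=\mathcal O(\log(1/\epsilon)),\qquad N=\mathcal O\big(T^2\epsilon^{-2}\log^4(k/\delta)\big)
\]
such that, with probability at least $1-\delta$, Algorithm \ref{alg} with \eqref{eq:est} executes only stabilizing policies and gives $\|X^k-X^*\|_F\le\epsilon$.
\end{theo}

The proof is in Appendix \ref{ap:sample}. In total, $\widetilde{\mathcal O}(\epsilon^{-2})$ transitions give an optimality gap and a constraint violation of $\mathcal O(\epsilon)$. The hidden constants depend on the problem and the initial pair.

\section{Comparison with General Causal Policies}\label{sec:all}

Write $\langle a_t\rangle=\limsup_{T\to\infty}\frac1T\sum_{t<T}a_t$. A policy $\pi$ in \eqref{eq:sys}, possibly nonlinear and randomized, is \emph{admissible} if $\langle\E|z_t|^2\rangle<\infty$. It is \emph{affine} if each $\pi_t$ is a deterministic affine function of $h_t$.

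\begin{theo}[{\bf One static policy suffices}]\label{th:all}
For every admissible policy $\pi$, with trajectory $z_t$, there is a single $X\in\cS$ with all of the following properties.

(a) $\E\varphi(z_X)\le\langle\E\varphi(z_t)\rangle$ for every convex quadratic $\varphi$.

(b) If $\pi$ is affine, then $\cR(z_X)\le\langle\cR(z_t)\rangle$ for every risk functional $\cR$.

(c) For every seminorm $\nu$ on $\RR^d$ and every $\alpha\in(0,1]$,
\[
\CVaR_\alpha(\nu(z_X)^2)\le C_0\big(\log^2d+\log(1/\alpha)\big)\langle\E\nu(z_t)^2\rangle,
\]
where $C_0$ is an absolute constant.
\end{theo}

The proof is in Appendix \ref{ap:all}. By (b), $X^*$ is optimal among all admissible affine policies, with cost and risks averaged over time. The factor in (c) does not depend on the system, its stability margin, or the number of constraints. It gives the following guarantee against nonlinear policies.

\begin{coro}\label{co}
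Let $V\succ0$, $\cR_0=0$, and $\cR_i(z)=\CVaR_{\alpha_i}(\nu_i(z)^2)$ for seminorms $\nu_i$. Suppose that some admissible policy satisfies $\langle\cR_i(z_t)\rangle\le b_i$ for all $i$, where $b_i>0$. Then \eqref{eq:prob} with limits $2C_0(\log^2d+\log(1/\alpha_i))b_i$ satisfies Slater's condition. Its solution, to which Algorithm \ref{alg} converges, has a quadratic cost no larger than that of any admissible policy meeting the original limits.
\end{coro}
\begin{proof}
For any such policy, $\langle\E\nu_i(z_t)^2\rangle\le b_i$. The policy $X$ of Theorem \ref{th:all} is strictly feasible for the relaxed limits by (c), and has no larger quadratic cost by (a).
\end{proof}

The dependence on $d$ is optimal, even if affine policies with unlimited memory are allowed.

\begin{theo}[{\bf Sharpness}]\label{th:lower}
There is an absolute constant $c_0>0$ such that the following holds for infinitely many $d$. There exist a system satisfying Assumption \ref{as:sys} with $V\succ0$, a seminorm $\nu$, and an admissible nonlinear policy with $\E\nu(z_t)^2\le16$ for all $t\ge1$, while every affine policy has $\E\nu(z_t)^2\ge c_0\log^2d$ for all $t\ge1$.
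\end{theo}

Finally, Theorem \ref{th:all}(b) does not extend to general noise.

\begin{prop}\label{pr}
Let $x_{t+1}=x_t+u_t+w_t$ be scalar, with $V=0$ and i.i.d. symmetric noise such that $\E w_t^2=1$ and $3\ne\E w_t^4<\infty$. Then no static policy minimizes $\langle\E[x_t^4+x_t^2+u_t^2]\rangle$ among affine policies.
\end{prop}

Both results are proved in Appendix \ref{ap:lower}.

\section{Concluding Remarks}\label{sec:end}

For linear Gaussian systems, the global convergence of policy gradient over static gains rests on the convexity of the risk and does not require a quadratic form. We have used this fact to solve problems with general convex risk constraints, and have determined the worst-case loss of static policies under norm constraints. Our risks concern the stationary law of $(x_t,u_t)$, so criteria such as the variance of the cumulative cost are not covered. We have not quantified the constants in Theorems \ref{th:conv} and \ref{th:sample}. The landscape of non-quadratic risks under non-Gaussian noise also remains open.

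\begin{thebibliography}{99}
\bibitem{fazel} M. Fazel, R. Ge, S. Kakade, and M. Mesbahi, ``Global convergence of policy gradient methods for the linear quadratic regulator,'' in \emph{Proc. ICML}, 2018.
\bibitem{survey} B. Hu, K. Zhang, N. Li, M. Mesbahi, M. Fazel, and T. Ba\c{s}ar, ``Toward a theoretical foundation of policy optimization for learning control policies,'' \emph{Annu. Rev. Control Robot. Auton. Syst.}, vol. 6, 2023.
\bibitem{tsiamis} A. Tsiamis, D. S. Kalogerias, L. F. O. Chamon, A. Ribeiro, and G. J. Pappas, ``Risk-constrained linear-quadratic regulators,'' in \emph{Proc. IEEE CDC}, 2020.
\bibitem{zyb} F. Zhao, K. You, and T. Ba\c{s}ar, ``Global convergence of policy gradient primal-dual methods for risk-constrained LQRs,'' \emph{IEEE Trans. Autom. Control}, vol. 68, 2023; arXiv:2104.04901.
\bibitem{zy} F. Zhao and K. You, ``Policy gradient methods for the cost-constrained LQR: Strong duality and global convergence,'' arXiv:2406.03734.
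\bibitem{talebi} S. Talebi and N. Li, ``Ergodic-risk constrained policy optimization: The linear quadratic case,'' arXiv:2503.05878.
\bibitem{naha} A. Naha and S. Dey, ``Policy gradient-based model free optimal LQG control with a probabilistic risk constraint,'' arXiv:2403.16767.
\bibitem{bhandari} J. Bhandari and D. Russo, ``Global optimality guarantees for policy gradient methods,'' arXiv:1906.01786.
\bibitem{sun} Y. Sun and M. Fazel, ``Learning optimal controllers by policy gradient: Global optimality via convex parameterization,'' in \emph{Proc. IEEE CDC}, 2021.
\bibitem{ecl} Y. Zheng, C.-F. Pai, and Y. Tang, ``Benign nonconvex landscapes in optimal and robust control, Part II: Extended convex lifting,'' arXiv:2406.04001.
\bibitem{skaf} J. Skaf and S. Boyd, ``Design of affine controllers via convex optimization,'' \emph{IEEE Trans. Autom. Control}, vol. 55, 2010.
\bibitem{cassel} A. Cassel, A. Cohen, and T. Koren, ``Efficient online linear control with stochastic convex costs and unknown dynamics,'' arXiv:2203.01170.
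\bibitem{price} R. Price, ``A useful theorem for nonlinear devices having Gaussian inputs,'' \emph{IRE Trans. Inf. Theory}, vol. 4, 1958.
\bibitem{hidden} I. Fatkhullin, N. He, G. Lan, and F. Wolf, ``Global solutions to non-convex functional constrained problems with hidden convexity,'' arXiv:2511.10626.
\bibitem{yang} J. Yang, N. Kiyavash, and N. He, ``Global convergence and variance reduction for a class of nonconvex-nonconcave minimax problems,'' in \emph{Proc. NeurIPS}, 2020.
\bibitem{luo} Z.-Q. Luo and P. Tseng, ``On the convergence rate of dual ascent methods for linearly constrained convex minimization,'' \emph{Math. Oper. Res.}, vol. 18, 1993.
\bibitem{cohen} A. Cohen, A. Hassidim, T. Koren, N. Lazic, Y. Mansour, and K. Talwar, ``Online linear quadratic control,'' in \emph{Proc. ICML}, 2018.
\bibitem{pisier} G. Pisier, \emph{The Volume of Convex Bodies and Banach Space Geometry}. Cambridge Univ. Press, 1989.
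\bibitem{bourgain} J. Bourgain, ``On martingales transforms in finite dimensional lattices with an appendix on the K-convexity constant,'' \emph{Math. Nachr.}, vol. 119, 1984.
\bibitem{iyer} S. Iyer, A. Rao, V. Reis, T. Rothvoss, and A. Yehudayoff, ``An elementary exposition of Pisier's inequality,'' arXiv:2009.10754.
\bibitem{ru} R. T. Rockafellar and S. Uryasev, ``Conditional value-at-risk for general loss distributions,'' \emph{J. Banking Finance}, vol. 26, 2002.
\bibitem{williams} R. J. Williams, ``Simple statistical gradient-following algorithms for connectionist reinforcement learning,'' \emph{Mach. Learn.}, vol. 8, 1992.
\bibitem{prekopa} A. Pr\'ekopa, ``On logarithmic concave measures and functions,'' \emph{Acta Sci. Math. (Szeged)}, vol. 34, 1973.
\bibitem{hoffman} A. J. Hoffman, ``On approximate solutions of systems of linear inequalities,'' \emph{J. Res. Nat. Bur. Standards}, vol. 49, 1952.
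\bibitem{janson} S. Janson, \emph{Gaussian Hilbert Spaces}. Cambridge Univ. Press, 1997.
\bibitem{blm} S. Boucheron, G. Lugosi, and P. Massart, \emph{Concentration Inequalities}. Oxford Univ. Press, 2013.
\end{thebibliography}

\appendices

\section{Proofs of the Lemmas in Sections \ref{sec:prob} and \ref{sec:pd}}\label{ap:lag}

\subsection{Proof of Lemma \ref{le:reg}}

Convexity follows from that of $\varphi$ and the stated properties of CVaR. If $\varphi$ is quadratic, $\E\varphi(z)$ is a polynomial in $\theta=(\bar z,Z)$. If $V\succ0$, then $Z_K\succ0$, so we may work on $\{Z\succ0\}$. There the Gaussian density $f_\theta$ is smooth in $\theta$, and $\int\varphi f_\theta$ is smooth by dominated convergence.

For $\alpha<1$, let $h(\theta,s)=s+\alpha^{-1}\int(\varphi-s)_+f_\theta$. The gradient $\nabla_\theta h=\alpha^{-1}\int(\varphi-s)_+\nabla_\theta f_\theta$ is locally Lipschitz in $(\theta,s)$. By Danskin's theorem, it suffices to show that $h(\theta,\cdot)$ has a unique minimizer which is locally Lipschitz in $\theta$.

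Let $P_\theta(s)=\Pr(\varphi(z)\le s)$ and $s_\theta=\min\{s:P_\theta(s)\ge1-\alpha\}$. Restrict $\theta$ to a compact convex set. Markov's inequality gives a constant $S$ with $|s_\theta|\le S-1$ and $P_\theta(S)\ge1-\alpha/2$. Marginals of log-concave functions are log-concave \cite{prekopa}, and the epigraph of $\varphi$ is convex, so $P_\theta$ is log-concave. Interpolating between $s_\theta$ and $S$ gives, for $0\le t\le1$,
\[
P_\theta(s_\theta+t)\ge(1-\alpha)\Big(\frac{1-\alpha/2}{1-\alpha}\Big)^{t/(2S)}\ge1-\alpha+at,
\]
where $a>0$ does not depend on $\theta$. The right derivative of $h$ in $s$ is $1-(1-P_\theta(s))/\alpha$, so $s_\theta$ is the unique minimizer. Also,
\[
|P_\theta(s)-P_{\theta'}(s)|\le\int|f_\theta-f_{\theta'}|\le C|\theta-\theta'|.
\]
Hence $s_{\theta'}\le s_\theta+C|\theta-\theta'|/a$ for nearby $\theta,\theta'$. Exchanging their roles finishes the proof.

\subsection{Proof of Lemma \ref{le:coer}}

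Let $\sigma=\underline\sigma(\diag(Q,R))$. By Lemma \ref{le:basic}, uniformly in $\mu\in M$,
\[
\cL(X,\mu)\ge\sigma(\tr Z_K+|\bar z_X|^2)-C(1+|\bar z_X|).
\]
So $\bar z_X$, $\Sigma_K$ and $K\Sigma_KK^\top$ are bounded on the sublevel set. Since $\Sigma_K\succeq W$, the gain $K$ is bounded, and then so is $l$. Any limit point $(K,\Sigma)$ of the pairs $(K,\Sigma_K)$ satisfies $\Sigma\succeq A_K\Sigma A_K^\top+W\succ0$, so $A_K$ is stable. Continuity of $\cL$ now gives compactness.

\subsection{Proof of Lemma \ref{le:comp}}

Index the noise by $t\in\mathbb Z$. Superscripts $x$ and $u$ denote the two blocks of a vector in $\RR^d$. Subtracting the two closed loops gives
\begin{equation}\label{eq:delta}
\Delta_t^u=e_t-K\Delta_t^x,\qquad\Delta_{t+1}^x=A_K\Delta_t^x+Be_t .
\end{equation}
The first identity yields the bound on $|e_t|$. By stationarity and stability, $\Delta_t^x=\sum_{j\ge0}A_K^jBe_{t-1-j}$. In particular, $\|\Delta_t\|_2=\mathcal O(\|X'-X\|)$ as $X'\to X$.

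\emph{The first variation.} Let $g$ and the symmetric matrix $H$ be the gradients of $r$ in $\bar z$ and $Z$ at $(\bar z_X,Z_K)$. Define
\[
Y_t=g+2H(z_t-\bar z_X).
\]
The Gaussian vector $z_t+\lambda\Delta_t$ has mean $\bar z_X+\lambda\E\Delta_t$ and covariance
\[
Z_K+\lambda(\Xi+\Xi^\top)+\lambda^2\operatorname{Cov}(\Delta_t),
\]
where $\Xi=\E[\Delta_t(z_t-\bar z_X)^\top]$. So the derivative of $\cR(z_t+\lambda\Delta_t)$ at $\lambda=0$ is $g^\top\E\Delta_t+2\tr(H\Xi)=\E[Y_t^\top\Delta_t]$. Convexity of $\cR(z)-\sigma\E|z|^2$ gives
\begin{equation}\label{eq:tan}
F(X')-F(X)\ge\E[Y_t^\top\Delta_t]+\sigma\E|\Delta_t|^2 .
\end{equation}
The same formulas at $\lambda=1$ and the differentiability of $r$ give
\begin{equation}\label{eq:first}
F(X')-F(X)=\E[Y_t^\top\Delta_t]+o(\|X'-X\|).
\end{equation}

\emph{The adjoint variable.} Substitute \eqref{eq:delta} and shift time in each term of the series. This gives
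\begin{equation}\label{eq:adj}
\begin{aligned}
&\E[Y_t^\top\Delta_t]=\E[e_t^\top q_t],\\
&q_t=Y_t^u+B^\top\sum_{j\ge0}(A_K^\top)^j(Y^x_{t+1+j}-K^\top Y^u_{t+1+j}).
\end{aligned}
\end{equation}
Let $\mathcal F_t$ be generated by $(w_s,v_s)_{s<t}$. Under $X$, each $\E[z_{t+j}|\mathcal F_t]$ with $j\ge0$ is an affine function of $x_t$. Since $Y_t$ is affine in $z_t$, we have $\E[q_t|\mathcal F_t]=G\xi_t$ for a matrix $G$ that does not depend on $X'$. As $e_t$ is $\mathcal F_t$-measurable,
\begin{equation}\label{eq:G}
\E[Y_t^\top\Delta_t]=\E[e_t^\top G\xi_t].
\end{equation}
As $X'\to X$, the right side is $\tr\{(X'-X)^\top G\Phi_X\}+o(\|X'-X\|)$. By \eqref{eq:first}, $\nabla F(X)=G\Phi_X$. Now \eqref{eq:tan} and \eqref{eq:G} give \eqref{eq:comp}.

\subsection{Proof of Lemma \ref{le:smooth}}

Fix any $X\in\cS$. On a compact set of multipliers, $D(\mu)\le\cL(X,\mu)$ is bounded above, so Lemma \ref{le:coer} confines $X^*(\mu)$ to a compact subset of $\cS$. Apply \eqref{eq:qg} at $(X^*(\mu'),\mu)$ and at $(X^*(\mu),\mu')$, and add:
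\[
\|X^*(\mu)-X^*(\mu')\|_F^2\le C(\mu-\mu')^\top(s(\mu')-s(\mu)).
\]
Since $c$ is Lipschitz on that subset, both $X^*(\cdot)$ and $s(\cdot)$ are Lipschitz. The definition of $D$ gives, for all $\mu,\mu'\ge0$,
\[
s(\mu')^\top(\mu'-\mu)\le D(\mu')-D(\mu)\le s(\mu)^\top(\mu'-\mu),
\]
and \eqref{eq:smooth} follows.

\subsection{Proof of Lemma \ref{le:growth}}

Since $J(X^*)=D^*$ and $c(X^*)\le0$,
\[
D^*-D(\mu)=[\cL(X^*,\mu)-D(\mu)]+|\mu^\top c(X^*)|.
\]
Both terms are nonnegative. By \eqref{eq:qg}, $\|X^*-X^*(\mu)\|_F^2$ is at most a constant times the first term. So is $\|\nabla_X\cL(X^*,\mu)\|_F^2$, because the gradient is Lipschitz and vanishes at $X^*(\mu)$.

Hoffman's bound \cite{hoffman} states that the distance to the nonempty solution set of a finite linear system of equalities and inequalities is at most a constant times the residual. For $\mu\ge0$, it gives
\[
\dist(\mu,\cM)\le C\big(\|\nabla_X\cL(X^*,\mu)\|_F+|\mu^\top c(X^*)|\big).
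\]
Square this inequality, and use that $|\mu^\top c(X^*)|$ is bounded on the compact set.

\section{Proof of Theorem \ref{th:conv}}\label{ap:conv}

Define the merit function
\[
U(X,\mu)=[\cL(X,\mu)-D(\mu)]+[D^*-D(\mu)],
\]
and let $\Omega=\{U\le U(X^0,\mu^0)+1\}$. Slater's condition bounds $\mu$ on $\Omega$, so $\Omega$ is compact by Lemma \ref{le:coer}. Let $\Omega^+$ be a closed neighborhood of $\Omega$ of small fixed radius, relative to $\mu\ge0$, that is still compact in $\cS\times\RR_+^p$. Constants $C$ below depend only on the problem and $\Omega^+$.

Take $\varepsilon\le1$ and $2\zeta\le\eta\le\eta_0\le1$. If $\eta_0$ is small, a step from $(X,\mu)\in\Omega$ to $(X^+,\mu^+)$ is shorter than the radius, so the steps in either or both variables stay in $\Omega^+$. Write
\[
G=\|\nabla_X\cL(X,\mu)\|_F,\quad\Delta\mu=\mu^+-\mu,\quad s=s(\mu),
\]
and let $U$ and $U^+$ be the merit values before and after the step.

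\emph{Descent.} For small $\eta_0$, the descent lemma gives
\[
\cL(X^+,\mu)-\cL(X,\mu)\le-\tfrac\eta2G^2+\tfrac\eta2\varepsilon^2 .
\]
By \eqref{eq:pl} and \eqref{eq:qg}, $\|X-X^*(\mu)\|_F\le CG$. Also $\|X^+-X\|_F\le G+\varepsilon$. Hence
\begin{equation}\label{eq:err}
|\widehat c-s|+|c(X^+)-\widehat c|\le C(G+\varepsilon).
\end{equation}
The projection in \eqref{eq:iter} satisfies
\begin{equation}\label{eq:proj}
\zeta\,\widehat c^\top(\bar\mu-\mu^+)\le\Delta\mu^\top(\bar\mu-\mu^+)\quad\text{for all }\bar\mu\ge0 .
\end{equation}
Taking $\bar\mu=\mu$ gives $\widehat c^\top\Delta\mu\ge|\Delta\mu|^2/\zeta$. By \eqref{eq:smooth} and \eqref{eq:err},
\begin{align*}
&\cL(X^+,\mu^+)-\cL(X^+,\mu)-2(D(\mu^+)-D(\mu))\\
&\le\Delta\mu^\top(c(X^+)-2s)+C|\Delta\mu|^2\\
&\le-|\Delta\mu|^2/\zeta+C|\Delta\mu|(G+\varepsilon)+C|\Delta\mu|^2\\
&\le-|\Delta\mu|^2/(2\zeta)+C\zeta(G^2+\varepsilon^2).
\end{align*}
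The last step uses Young's inequality and that $\zeta$ is small. Choose $\kappa\le1/2$ so that the last constant satisfies $C\kappa\le1/4$. Then
\begin{equation}\label{eq:desc}
U^+-U\le-\tfrac\eta4G^2-\tfrac1{2\zeta}|\Delta\mu|^2+\eta\varepsilon^2 .
\end{equation}

\emph{An error bound.} Let $\bar\mu$ be the point of $\cM$ nearest to $\mu^+$, and let $E=D^*-D(\mu^+)$. Using both sides of \eqref{eq:smooth}, and then \eqref{eq:err} and \eqref{eq:proj},
\begin{align*}
E&\le s^\top(\bar\mu-\mu^+)+C|\Delta\mu|^2\\
&\le\big(|\Delta\mu|/\zeta+C(G+\varepsilon)\big)|\bar\mu-\mu^+|+C|\Delta\mu|^2 .
\end{align*}
Lemma \ref{le:growth} gives $|\bar\mu-\mu^+|\le C\sqrt E$, so $E\le C(|\Delta\mu|^2/\zeta^2+G^2+\varepsilon^2)$. By \eqref{eq:pl} and the Lipschitz continuity of the gradient,
\[
\cL(X^+,\mu^+)-D(\mu^+)\le C(G+\varepsilon+|\Delta\mu|)^2.
\]
Therefore $U^+\le C_1(|\Delta\mu|^2/\zeta^2+G^2+\varepsilon^2)$ for a constant $C_1$.

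\emph{Contraction.} Since $\eta/4\ge\zeta/2$, this bound and \eqref{eq:desc} give
\[
\big(1+\zeta/(2C_1)\big)U^+\le U+2\eta\varepsilon^2 .
\]
If $4C_1\eta\varepsilon^2\le\zeta$, induction shows that all iterates lie in $\Omega$ and
\[
U(X^k,\mu^k)\le\Big(1+\frac\zeta{2C_1}\Big)^{-k}U(X^0,\mu^0)+\frac{4C_1\eta}{\zeta}\varepsilon^2 .
\]
Finally, \eqref{eq:qg} and Lemma \ref{le:growth} give $\|X-X^*\|_F^2+\dist(\mu,\cM)^2\le CU(X,\mu)$ on $\Omega$.

\section{Proof of Theorem \ref{th:sample}}\label{ap:sample}

Fix $(X,\mu)\in\Omega$ and let $M_T(X)=\E y(z_T)$. The trajectory density depends on $X$ only through the factors $\mathcal N(u_t;X\xi_t,V)$. Differentiating under the integral shows that the gradient of the $j$th entry of $M_T$ is $\E[y_j(z_T)S_T]$.

By compactness, $\|A_K^t\|\le C\gamma^t$ on $\Omega$ for some $\gamma<1$. The difference $M_T-M$ is a polynomial in the entries of $A_K^T$, with no constant term and with coefficients smooth in $X$. So this difference and its derivative are $\mathcal O(T\gamma^T)$, uniformly on $\Omega$.

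The entries of $y(z_T)$ and $y_j(z_T)S_T$ are polynomials of degree at most four in Gaussian variables, with $L^2$ norm at most $CT$. Each centered sample mean is again such a polynomial, with $L^2$ norm at most $CT/\sqrt N$. Gaussian hypercontractivity \cite[Ch.~5]{janson} states that these polynomials satisfy $\|P\|_{L^q}\le(q-1)^2\|P\|_{L^2}$ for $q\ge2$. By Markov's inequality with $q$ of order $\log(k/\delta)$, all sampling errors in one iteration are at most $CT\log^2(k/\delta)/\sqrt N$ with probability at least $1-\delta/k$.

The functions $\tilde c$ and $\nabla_M\ell$ are Lipschitz on a fixed neighborhood of the compact set of moments $M(X)$. Thus the stated $T$ and $N$ make both errors in Theorem \ref{th:conv} smaller than any prescribed constant multiple of $\epsilon$. Apply this conditionally at each iteration and take a union bound over the first iteration at which it fails. Theorem \ref{th:conv} with $k=\mathcal O(\log(1/\epsilon))$ then gives the claim.

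\section{Proof of Theorem \ref{th:all}}\label{ap:all}

We use Pisier's inequality \cite[Ch.~2]{pisier}. There is an absolute constant $C_P$ such that, for any norm $\nu$ on $\RR^d$ with $d\ge2$, any standard Gaussian vector $g$ of any finite dimension, and any square-integrable $\RR^d$-valued $f$,
\begin{equation}\label{eq:pisier}
\big\|\nu\big(\E[f(g)g^\top]\,g\big)\big\|_2\le C_P\log d\;\|\nu(f(g))\|_2 .
\end{equation}
It extends to seminorms by adding $\epsilon|\cdot|$ to $\nu$ and letting $\epsilon\to0$.

\emph{The averaged impulse response.} Enlarging the probability space if necessary, write
\[
(w_t-\bar w,v_t)=\diag(W^{1/2},V^{1/2})\,\omega_t
\]
with i.i.d. standard Gaussian $\omega_t$, $t\in\mathbb Z$. For a horizon $T$, let $\tau$ be uniform on $\{0,\dots,T-1\}$ and independent of everything else. Then $g_j=\omega_{\tau-j}$, $j\ge0$, are i.i.d. standard Gaussian. Define
\[
\bar z^{(T)}=\E z_\tau,\qquad\Gamma_j^{(T)}=\E[z_\tau g_j^\top].
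\]
Bessel's inequality gives
\begin{equation}\label{eq:bessel}
\sum_{j\ge0}\Gamma_j^{(T)}\Gamma_j^{(T)\top}\preceq\operatorname{Cov}(z_\tau).
\end{equation}
By admissibility, $\E|z_\tau|^2$ is bounded in $T$. Along a subsequence, which we fix, $\bar z^{(T)}\to\bar z=(\bar x,\bar u)$ and $\Gamma_j^{(T)}\to\Gamma_j$ for all $j$. The matrix $Z=\sum_j\Gamma_j\Gamma_j^\top$ is finite.

Both $x_t$ and $\pi_t(h_t)$ are independent of $\omega_t$, so $\Gamma_0=\diag(0,V^{1/2})$. Multiply the state equation by $1$ and by $\omega_{t-j}^\top$, take expectations and average over $t<T$. The boundary terms vanish in the limit because $\E|x_T|^2=\mathcal O(T)$. With $\Gamma_j^x$ denoting the first $n$ rows of $\Gamma_j$, we obtain
\begin{align*}
\bar x&=A\bar x+B\bar u+\bar w,\\
\Gamma^x_{j+1}&=[A,B]\,\Gamma_j+1_{\{j=0\}}[W^{1/2},0].
\end{align*}
Since $\Gamma_0[W^{1/2},0]^\top=0$, the state block $\Sigma$ of $Z$ satisfies
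\begin{equation}\label{eq:cov}
\Sigma=[A,B]\,Z\,[A,B]^\top+W\succ0 .
\end{equation}

\emph{The static policy.} Let $Z_{ux}$ be the lower left block of $Z$. Set $K=-Z_{ux}\Sigma^{-1}$, $l=\bar u+K\bar x$ and $X=[K,l]$. Then
\[
Z=\begin{bmatrix}I\\-K\end{bmatrix}\Sigma\begin{bmatrix}I\\-K\end{bmatrix}^\top+\diag(0,V'),
\]
where $V'=[K,I]Z[K,I]^\top\succeq V$ because $Z\succeq\Gamma_0\Gamma_0^\top$. Now \eqref{eq:cov} reads $\Sigma=A_K\Sigma A_K^\top+BV'B^\top+W$. Hence $X\in\cS$, $\Sigma_K\preceq\Sigma$, $Z_K\preceq Z$ and $\bar z_X=\bar z$.

Put $\widehat z_{T,L}=\bar z^{(T)}+\sum_{j\le L}\Gamma_j^{(T)}g_j$. By Lemma \ref{le:basic}, every risk functional satisfies
\begin{equation}\label{eq:lim}
\cR(z_X)\le r(\bar z,Z)=\lim_{L\to\infty}\lim_{T\to\infty}\cR(\widehat z_{T,L}),
\end{equation}
where $T$ runs along the subsequence.

\emph{Part (a).} The vectors $\widehat z_{T,L}$ and $z_\tau$ have the same mean. By \eqref{eq:bessel}, $\E\varphi(\widehat z_{T,L})\le\E\varphi(z_\tau)$. Apply \eqref{eq:lim}.

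\emph{Part (b).} If $\pi$ is affine, then $z_t=\E z_t+\sum_j\Gamma_{t,j}\omega_{t-j}$ is a finite sum with deterministic coefficients. It has the law of $\E z_t+\sum_j\Gamma_{t,j}g_j$. These vectors are jointly Gaussian, and their average over $t<T$ is $\bar z^{(T)}+\sum_j\Gamma^{(T)}_jg_j$. Monotonicity and convexity give $\cR(\widehat z_{T,L})\le\frac1T\sum_{t<T}\cR(z_t)$. Apply \eqref{eq:lim}.

\emph{Part (c).} Let $\beta^2=\langle\E\nu(z_t)^2\rangle$. Use \eqref{eq:pisier} with $g=(g_0,\dots,g_L)$ and $f(g)=\E[z_\tau|g]$. Together with Jensen's inequality, it gives
\[
\|\nu(\widehat z_{T,L})\|_2\le(1+C_P\log d)\|\nu(z_\tau)\|_2 .
\]
Since $\E\nu(z)^2$ is a risk functional, \eqref{eq:lim} yields $\|\nu(z_X)\|_2\le(1+C_P\log d)\beta$. This settles the cases $\alpha=1$ and $\beta=0$.

Otherwise, write $\nu(z)=\max_{a\in\mathcal A}|a^\top z|$ with $\mathcal A$ compact. By (a), $\E(a^\top z_X)^2\le\beta^2$ for all $a\in\mathcal A$. Thus $\nu(z_X)$ is a $\beta$-Lipschitz function of a standard Gaussian vector. For $Y=(\nu(z_X)-\E\nu(z_X))_+$, Gaussian concentration \cite[Thm.~5.6]{blm} gives $\Pr(Y^2>s)\le e^{-s/(2\beta^2)}$. Choosing $s=2\beta^2\log(1/\alpha)$ in the definition of CVaR gives $\CVaR_\alpha(Y^2)\le2\beta^2\log(e/\alpha)$. Since $\nu(z_X)^2\le2(\E\nu(z_X))^2+2Y^2$, we conclude that
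\[
\CVaR_\alpha(\nu(z_X)^2)\le2(1+C_P\log d)^2\beta^2+4\beta^2\log(e/\alpha).
\]

\section{Proofs of Theorem \ref{th:lower} and Proposition \ref{pr}}\label{ap:lower}

\subsection{Proof of Theorem \ref{th:lower}}

The example is a feedforward problem. The product $H$ below and its random sparsification follow Bourgain's construction, as described in \cite{iyer}.

Let $n\ge3$ and $m=\lceil16ne^{2\sqrt n}\rceil$, so that $\log d=\mathcal O(\sqrt n)$. Take $A=0$, $B=0$, $\bar w=0$, $W=I$ and $V=m^{-2}I$. Then $x_t$ is standard Gaussian for $t\ge1$. For $S\subseteq\{1,\dots,n\}$, write $x^S=\prod_{j\in S}x_j$. Given sets $S_1,\dots,S_m$ of odd size at least three, define
\[
\nu(x,u)=\max_{\varsigma\in\{\pm1\}^n}\Big|\frac1{\sqrt n}\sum_{j=1}^nx_j\varsigma_j+\sum_{k=1}^mu_k\varsigma^{S_k}\Big| .
\]

\emph{Affine policies.} The pair $(x_t,u_t)$ is Gaussian, so $u_t$ is an affine function of $x_t$ plus a vector independent of $x_t$. Choose $\varsigma=\operatorname{sign}(x_t)$. Each $S_k$ has at least three elements, so $\E\varsigma^{S_k}=0$ and $\E[x_{t,j}\varsigma^{S_k}]=0$ for all $j$. Hence, for any choice of the sets,
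\[
\E\nu(z_t)\ge n^{-1/2}\sum_j\E|x_{t,j}|=\sqrt{2n/\pi}.
\]
This gives $\E\nu(z_t)^2\ge2n/\pi\ge c_0\log^2d$.

\emph{A nonlinear policy.} With $\chi_S=(-1)^{(|S|-1)/2}$, let
\[
H(x,\varsigma)=\operatorname{Im}\prod_{j=1}^n\Big(1+\frac{\mathrm i\,x_j\varsigma_j}{\sqrt n}\Big)=\sum_{|S|\text{ odd}}\frac{\chi_Sx^S\varsigma^S}{n^{|S|/2}} .
\]
The terms with $|S|=1$ form the first sum in $\nu$. For standard Gaussian $x$,
\[
\E\max_\varsigma H^2\le\E\prod_j(1+x_j^2/n)\le e.
\]
Let $\Lambda$ be the sum of $n^{-|S|/2}$ over the sets of odd size at least three. Then $\Lambda\le(1+n^{-1/2})^n\le e^{\sqrt n}$. Draw $S_1,\dots,S_m$ independently from these sets with probabilities $n^{-|S|/2}/\Lambda$. Define the $k$th component of the policy by
\[
\pi(x)_k=(\Lambda/m)\,\chi_{S_k}x^{S_k}.
\]
It is a polynomial, so the policy is admissible. For $u=\pi(x)$, the expression inside $\nu$ equals $H+\mathcal E$, where
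\[
\mathcal E=\frac\Lambda m\sum_k(\psi_k-\E[\psi_k|x]),\qquad\psi_k=\chi_{S_k}x^{S_k}\varsigma^{S_k}.
\]
Symmetrization with independent random signs $\iota_k$ gives
\[
\E\max_\varsigma\mathcal E^2\le\frac{4\Lambda^2}{m^2}\,\E\max_\varsigma\Big(\sum_k\iota_k\psi_k\Big)^2 .
\]
Condition on $x$ and the sets, and let $\beta^2=\sum_k(x^{S_k})^2$. Each of the $2^n$ sums $P=\sum_k\iota_k\psi_k$ is sub-Gaussian with variance proxy $\beta^2$, so $\E e^{P^2/(4\beta^2)}\le\sqrt2$. By Jensen's inequality, the conditional mean of $\max_\varsigma P^2$ is at most $4\beta^2\log(2^n\sqrt2)\le4n\beta^2$. As $\E\beta^2=m$,
\[
\E\max_\varsigma\mathcal E^2\le16n\Lambda^2/m\le1 .
\]
Fix sets for which this bound holds with the expectation taken over $x$ alone. Finally, $\|\nu(0,v_t)\|_2\le\sum_k\|v_{t,k}\|_2=1$. Therefore $\|\nu(z_t)\|_2\le\sqrt e+2<4$ for all $t\ge1$.

\subsection{Proof of Proposition \ref{pr}}

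A static policy of finite cost is stabilizing. For fixed $K$, the cost is convex and even in $l$, so it suffices to exclude $l=0$. Let $a=1-K\in(-1,1)$. Suppose that this policy is optimal, and add $\lambda e_t$ to its input, where $e_t=w_{t-1-j}$ for some $j\ge0$. The new policy is affine.

Identity \eqref{eq:adj} uses only \eqref{eq:delta} and stationarity. With $Y_t=(4x_t^3+2x_t,\,2u_t)$, it shows that the derivative of the cost at $\lambda=0$ is $\E[e_tq_t]$. This must vanish for every $j$. By the symmetry of the noise,
\[
\E[q_t|\mathcal F_t]=\frac{4a^3}{1-a^4}x_t^3+c_1x_t
\]
for some constant $c_1$. Also, $\E[x_te_t]=a^j$ and
\[
\E[x_t^3e_t]=3a^j\E x_t^2+(\E w_t^4-3)a^{3j}.
\]
If $a\ne0$, the sequences $a^j$ and $a^{3j}$ are linearly independent, and the coefficient of $a^{3j}$ in $\E[e_tq_t]$ is nonzero. If $a=0$, then $\E[q_t|\mathcal F_t]=-2x_t$, and the derivative for $j=0$ is $-2$. Both cases contradict optimality.

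\end{document}
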